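# Andrews' general Rogers–Ramanujan theorem for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews proved the partition identity $A_{\lambda,k,a}(n)=B_{\lambda,k,a}(n)$ for $k\ge\lambda$, and asked how to modify it when $k<\lambda$. Tsuchioka and Watanabe answered this for $(\lambda,k,a)=(2h,h+1,h+1)$. We answer it for all $\lambda/2<a\le k$. We define a partition ideal $B^\circ_{\lambda,k,a}\subseteq B_{\lambda,k,a}$, cut out by finitely many patterns, that is equinumerous with $A_{\lambda,k,a}$. We also prove a multivariate refinement, which strengthens the Tsuchioka–Watanabe theorem itself.

## 1. Introduction

Throughout, $\lambda\ge2$ and $\lambda/2<a\le k$ are integers, and
$$p=\lambda+1,\qquad \lambda=2h+\delta\quad(\delta\in\{0,1\}),\qquad m=k-h-1,\qquad t_0=k-a .$$
Thus $h\ge1$ and $0\le t_0\le m$. Intervals are sets of integers. For a partition $\pi$, let $f_n$ be the multiplicity of $n$ and $\pi(I)$ the number of parts in $I$. We abbreviate $\pi([r,s])$ to $\pi[r,s]$. A partition is *$d$-strict* if only multiples of $d$ are repeated.

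The set $A_{\lambda,k,a}$ consists of the partitions with no part congruent to $0$ or $\pm(2a-\lambda)p/2$ modulo $(2k-\lambda+1)p$ which are

- $p$-strict, if $\lambda$ is even;
- $(p/2)$-strict with no part congruent to $p$ modulo $2p$, if $\lambda$ is odd.

The set $B_{\lambda,k,a}$ consists of the $p$-strict partitions such that

- $\pi_i-\pi_{i+k-1}\ge p$, with strict inequality if $p\mid\pi_i$;
- $\pi[1,p]\le a-1$, and $\pi[i,p-i]\le a-i$ for $1\le i\le p/2$.

Write $X\sim Y$ if $X$ and $Y$ contain equally many partitions of every $n$.

### Known results

Andrews [2] proved $A_{\lambda,k,a}\sim B_{\lambda,k,a}$ for $k\ge\lambda$. The analogous statements for $\lambda=0$ and $\lambda=1$ are Gordon's theorem [7] and the Andrews–Göllnitz–Gordon theorem [1]. Bressoud [4] conjectured extensions to other residue classes, which were proved by Kim [10] and by He, Ji and Zhao [9]. These extensions assume $k\ge a\ge\lambda$.

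Andrews asked in [2] whether the conditions defining $B_{\lambda,k,a}$ can be modified to admit $k<\lambda$ (see also [11, §1]). Suitable subsets of $B_{\lambda,k,a}$ were found for the following triples:

- $(3,2,2)$, by Schur [13];
- $(4,3,3)$, conjectured by Andrews and proved by Andrews, Bessenrodt and Olsson [3];
- $(5,3,3)$, by Padmavathamma, Salestina and Sudarshan (see [11]);
- $(2h,h+1,h+1)$ for all $h$, by Tsuchioka and Watanabe [14, Theorem 1.4].

The last result is the most general one I know of. It uses perfect crystals, and its subset is denoted $S_p$. In all these cases $m=0$. That is, $k$ is as small as possible, and the Rogers–Ramanujan factor of the product side is trivial.

### New results

For $j\ge1$ and $0\le c\le h$ put
$$I_j(c)=[jp-c,\ jp+c],\qquad J_j(c)=[(j-1)p+c+1,\ jp-c-1].$$
A *thickening* of a partition replaces each part $n$ divisible by $p$ by an interval $[n-r,n+r]$ of radius $1\le r\le h$, and each other part $n$ by $\{n\}$. Equal parts may receive different radii.

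**Definition.** $B^\circ_{\lambda,k,a}$ is the set of $p$-strict partitions having a thickening such that, for all $j\ge1$, $i\in\{j,j+1\}$ and $0\le c\le d\le h$,
$$\#\{\text{parts contained in }I_j(c)\}+\#\{\text{parts meeting }J_i(d)\}\le k-1-(d-c),\tag{1.1}$$
$$\#\{\text{parts meeting }J_1(d)\}\le a-1-d.\tag{1.2}$$

Section 2 converts this into explicit inequalities on the multiplicities.

**Theorem 1.** *For all $\lambda/2<a\le k$ the following hold.*

*(a) $A_{\lambda,k,a}\sim B^\circ_{\lambda,k,a}$.*

*(b) $B^\circ_{\lambda,k,a}\subseteq B_{\lambda,k,a}$, with equality if and only if $k\ge\lambda$.*

*(c) $B^\circ_{\lambda,k,a}$ is a partition ideal, that is, it is closed under deleting parts. There are finite sets $\mathcal F_0,\mathcal F$ of partitions such that $\pi\in B^\circ_{\lambda,k,a}$ if and only if $\pi$ contains, as a submultiset, no member of $\mathcal F_0$ and no translate of a member of $\mathcal F$ by a nonnegative multiple of $p$.*

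For $(3,2,2)$, $(4,3,3)$ and $(5,3,3)$ we recover exactly the known sets. For odd $p\ge7$ the set $S_p$ is not a partition ideal [14, §2.1], so it differs from ours. The two are in explicit bijection (§5.3).

**Example.** The triple $(5,4,4)$ gives the following identity. Consider the partitions of $n$ in which only multiples of $3$ repeat and no part is $\equiv0,\pm6,\pm9\pmod{24}$. They are equinumerous with the partitions of $n$ in $B_{5,4,4}$ that satisfy, for all $j\ge1$,
$$f_{6j-4}+f_{6j-3}+f_{6j-2}\le2,\qquad f_{6j-1}+f_{6j+1}+\max(f_{6j-3},f_{6j+3})\le2,$$
$$\pi[6j-1,6j+7]+\max(f_{6j-3},f_{6j+3},f_{6j+9})\le5 .$$

For the refinement, let $u_1,\dots,u_h,x,v$ be indeterminates. Put $u_p=x$ and $u_{p-c}=x/u_c$ for $1\le c\le h$. Put $u_{p/2}=v$ if $\lambda$ is odd, and set $v=0$ if $\lambda$ is even. Give the part $(j-1)p+r$, where $1\le r\le p$, the weight $u_rq^{j-1}$. Let $\operatorname{wt}(\pi)$ be the product of the weights of the parts. As usual, $(z;q)_\infty=\prod_{n\ge0}(1-zq^n)$.

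**Theorem 2.** *For all $\lambda/2<a\le k$,*
$$\sum_{\pi\in B^\circ_{\lambda,k,a}}\operatorname{wt}(\pi)=\prod_{c=1}^h(-u_c;q)_\infty(-u_{p-c};q)_\infty\ \sum_{t,\chi}\ \prod_{j\ge1}(xq^{j-1})^{t_j}(vq^{j-1})^{\chi_j}.\tag{1.3}$$
*The last sum is over finitely supported sequences of integers $t_j\ge0$ and $\chi_j\in\{0,1\}$ $(j\ge1)$ with $t_{j-1}+\chi_j+t_j\le m$ for all $j\ge1$.*

**Corollary 3.** *For every odd $p\ge3$, the Tsuchioka–Watanabe set satisfies*
$$\sum_{\pi\in S_p}\operatorname{wt}(\pi)=\prod_{r=1}^{p-1}(-u_r;q)_\infty .$$

In particular, their identity remains true when one fixes the number of parts, counting multiples of $p$ twice. Refinements of this kind were known for Schur's theorem [6] and for the triples $(4,3,3)$ and $(5,3,3)$ [3, 11].

The proof has three steps. In §3 we unfold certain parts $jp$ into pairs $jp\pm c$. This idea comes from [14, §2], although our map is different and is a variant of Pitman's transform [12]. In §4 we use the plactic monoid to slide the remaining multiples of $p$ by half a period. In §5 this allows us to split off the factors of (1.3), half a period at a time.

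## 2. Explicit descriptions of $B^\circ$

We drop the subscripts $\lambda,k,a$. For a $p$-strict partition $\pi$, $j\ge1$ and $0\le c\le h$, define
$$\alpha_j(c)=\pi(I_j(c))-c,\qquad \gamma_j(c)=\pi(J_j(c))-(h-c),\qquad \alpha_0(c)=t_0 .$$
These functions change by at most $1$ when $c$ changes by $1$. Also $\alpha_j(0)=f_{jp}$, $\gamma_j(h)\ge0$ and $\gamma_j(c)\le h+\delta-c$.

Andrews' difference condition says that any $p$ consecutive integers, and any interval $[(j-1)p,jp]$, contain at most $k-1$ parts. Hence $\pi\in B$ if and only if, for all $j\ge1$ and all $c$,
$$\alpha_{j-1}(c)+\gamma_j(c)\le m,\qquad \gamma_j(c)+\alpha_j(c)\le m,\qquad \alpha_{j-1}(0)+\gamma_j(0)+\alpha_j(0)\le m.\tag{2.1}$$
The inequalities involving $\alpha_0$ are Andrews' initial conditions.

Put $\rho_0(c)=0$. For $j\ge1$ define, by descending recursion on $c$,
$$\begin{aligned}
\rho_j(h)&=0,\qquad \rho_j(c)=\max\{\rho_j(c+1),\ \alpha_j(c)+\Gamma_j(c+1)-m\},\\
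\hat\gamma_j(c)&=\rho_{j-1}(c)+\gamma_j(c)+\rho_j(c),\\
\Gamma_j(c)&=\max\{\hat\gamma_i(d): i\in\{j,j+1\},\ c\le d\le h\}.
\end{aligned}\tag{2.2}$$

**Lemma 2.1.** *A $p$-strict partition lies in $B^\circ$ if and only if, for all $j\ge1$ and $0\le c\le h$,*

- (C1) $\alpha_{j-1}(c)+\gamma_j(c)+\rho_j(c)\le m$ *and* $\rho_{j-1}(c)+\gamma_j(c)+\alpha_j(c)\le m$;
- (C2) $\alpha_{j-1}(0)+\gamma_j(0)+\alpha_j(0)\le m$;
- (C3) $\rho_j(0)\le\alpha_j(0)$.

*Proof.* By (2.2), for each fixed $c$ the system (C1) is equivalent to
$$t_0+\hat\gamma_1(c)\le m,\qquad \alpha_j(c)+\Gamma_j(c)-m\le\rho_j(c)\quad(j\ge1).\tag{2.3}$$

In a thickening, let $\tau_j(c)$ count the copies of $jp$ of radius greater than $c$, and put $\tau_0=0$. Thickenings correspond to choices of
$$\alpha_j(0)=\tau_j(0)\ge\tau_j(1)\ge\dots\ge\tau_j(h)=0\qquad(j\ge1).$$
Conditions (1.1) and (1.2) become
$$\alpha_j(c)+\tau_{i-1}(d)+\gamma_i(d)+\tau_i(d)-m\le\tau_j(c),\qquad t_0+\gamma_1(d)+\tau_1(d)\le m.\tag{2.4}$$

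If (2.4) holds, descending induction on $c$ gives $\rho_j(c)\le\tau_j(c)$. This yields (C3). The cases $c=d$ then yield (C1), and the case $c=d=0$ yields (C2).

Conversely, assume (C1)–(C3). Take $\tau_j(0)=\alpha_j(0)$ and $\tau_j(c)=\rho_j(c)$ for $c\ge1$. By (C3) this defines a thickening with $\rho\le\tau$. Now (2.4) follows from (2.3) when $d\ge1$, and from (C2) when $d=0$. ∎

Near both ends of the range of $k$, the recursion can be removed.

**Proposition 2.2.** *Suppose $k\ge\lambda-1$. Put $\rho^*_j(c)=0$ if $k\ge\lambda$ or $j=0$. Otherwise put*
$$\rho_j^*(c)=\max\big(\{0\}\cup\{\alpha_j(c')+\gamma_i(c'+1)-m:\ c\le c'<h,\ i\in\{j,j+1\}\}\big).$$
*Then Lemma 2.1 remains true with $\rho^*$ in place of $\rho$.*

*Proof.* Since $0\le\rho^*\le\rho$, the starred conditions are necessary. Assume they hold. We prove the following by descending induction on $c$, for all $i,j\ge1$:

1. $\rho_j(c)\le\max\{\rho_j^*(c),\ \alpha_j(c)-c\}$;
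2. (C1) holds at $c$;
3. either $\hat\gamma_i(c)=\gamma_i(c)$ or $\hat\gamma_i(c)\le h+\delta-c-1$.

Statement 3 implies $\hat\gamma_i(c)\le h+\delta-c$.

For statement 1, a nonzero $\rho_j(c)$ has the form $\alpha_j(c')+\hat\gamma_i(d)-m$ with $c\le c'<d$ and $i\in\{j,j+1\}$. If $\hat\gamma_i(d)\le m-c'$, this is at most $\alpha_j(c')-c'\le\alpha_j(c)-c$. Otherwise
$$m-c'<\hat\gamma_i(d)\le h+\delta-d\le h+\delta-c'-1 .$$
Since $m=h+\delta-1+k-\lambda$, this forces $k=\lambda-1$, $d=c'+1$ and $\hat\gamma_i(d)=h+\delta-d$. Statement 3 at $d$ gives $\hat\gamma_i(d)=\gamma_i(d)$, so $\rho_j(c)\le\rho_j^*(c)$.

Statement 2 follows from statement 1, the starred (C1), and
$$\alpha_{j-1}(c)+\gamma_j(c)+\alpha_j(c)-c\le\alpha_{j-1}(0)+\gamma_j(0)+\alpha_j(0)\le m.$$
The first inequality here holds by $p$-strictness. For $j\ge2$ it says $\pi[(j-1)p-c,jp+c]\le\pi[(j-1)p,jp]+2c$. For $j=1$ it says $\pi[c+1,p+c]\le\pi[1,p]+c$.

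Statement 3 is trivial for $c=h$, so let $c<h$. Suppose $\rho_j(c)>\rho_j(c+1)$ for some $j\in\{i-1,i\}$. Then $\rho_j(c)=\alpha_j(c)+\Gamma_j(c+1)-m$, and (2.3) at $c$ gives $\hat\gamma_i(c)\le\Gamma_j(c+1)\le h+\delta-c-1$. If there is no such $j$, then $\hat\gamma_i-\gamma_i$ takes the same value at $c$ and $c+1$, and the claim follows from $\gamma_i(c)\le\gamma_i(c+1)+1$.

Finally, statement 1 at $c=0$ gives (C3). ∎

At $c=0$, condition (C1) follows from (C2) and (C3). With this remark, the example in §1 is the case $h=2$, $\delta=m=1$, $t_0=0$ of Proposition 2.2.

**Proposition 2.3.** *Suppose $m=0$, and put $\bar\alpha_j(c)=\max\{0,\alpha_j(c),\dots,\alpha_j(h)\}$. A $p$-strict partition lies in $B^\circ$ if and only if, for all $j\ge1$ and all $c$,*
$$\bar\alpha_{j-1}(c)+\gamma_j(c)+\bar\alpha_j(c)\le0,\qquad \alpha_j(c)\le\alpha_j(0).$$

*Proof.* Assume (C1)–(C3). By (C3) and (2.2) we have $\Gamma_j(1)\le0$. Since $\gamma_j(h)\ge0$, it follows that $\Gamma_j(c)=0$ for $c\ge1$. Also $\alpha_j(h)\le0$ by (C1). Hence $\rho=\bar\alpha$. The stated inequalities now follow from $\Gamma_j(1)=0$, (C2) and (C3).

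Conversely, the inequalities at $c=h$ give $\gamma_j(h)=\bar\alpha_j(h)=0$. Descending induction gives $\Gamma=0$ and $\rho=\bar\alpha$, and (C1)–(C3) follow. ∎

For $\lambda=3$, Proposition 2.3 adds to $B$ only the exclusion of odd multiples of $p/2$. For $\lambda=4,5$ it adds that exclusion (when $p$ is even), together with
$$f_{(j-1)p+2}+f_{jp-2}\le1,\qquad f_{jp-1}+f_{jp+1}\le1,\qquad \pi[jp-1,jp+p+1]\le3 .$$
Given the other conditions, the last one can fail only through the four parts $jp-1$, $jp$, $jp+p$, $jp+p+1$. So these are the sets of [13], [3] and [11].

**Proof of Theorem 1(b).** Since $\rho\ge0$, conditions (C1) and (C2) imply (2.1). Proposition 2.2 gives equality for $k\ge\lambda$.

If $k<\lambda$, put $d=\lambda-k$, so that $1\le d\le h$. Take the partition consisting of all elements of $J_2(d)$. It has $k-d<k$ parts, all greater than $p$, so it lies in $B$. It violates (1.1) with $i=j=2$ and $c=0$. ∎

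**Proof of Theorem 1(c).** Deleting a part preserves (1.1) and (1.2).

By (2.2), $\rho_j(c)$ depends only on the parts in $[(j-h+c)p,(j+h-c)p]$. So each condition of Lemma 2.1 involves only parts in an interval of length $(2h+1)p$. A minimal partition outside $B^\circ$ therefore has all its parts in such an interval, and its multiplicities are at most $k$.

For partitions with all parts greater than $p$, the definition shows that membership in $B^\circ$ is unchanged by adding $p$ to every part. Take $\mathcal F_0$ and $\mathcal F$ to be the minimal non-members with smallest part in $[1,p]$ and in $[p+1,2p]$, respectively. ∎

## 3. Unfolding multiples of $p$

A superscript indicates the partition to which $\alpha$ or $\gamma$ refers. For a $p$-strict partition $\mu$, write $t_j=\alpha_j^\mu(0)$. Let $\mathcal U$ be the set of $p$-strict $\mu$ such that, for all $j\ge1$ and all $c$,
$$\max(t_{j-1},t_j)+\gamma_j^\mu(c)\le m,\qquad t_{j-1}+\gamma_j^\mu(0)+t_j\le m.\tag{3.1}$$
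For $j\ge1$ define
$$\begin{aligned}
G_j(c)&=\max\{\gamma_i^\mu(d): i\in\{j,j+1\},\ c\le d\le h\},& V_j(c)&=\alpha_j^\mu(c)+G_j(c)-m,\\
M_j(c)&=\max\{0,V_j(0),\dots,V_j(c)\},& b_j(\mu)&=M_j(h).
\end{aligned}$$

**Proposition 3.1.** *There is a bijection $\mathcal U\to B^\circ$, $\mu\mapsto\pi$, with*
$$\operatorname{wt}(\pi)=\operatorname{wt}(\mu)\,q^{-\sum_j j\,b_j(\mu)}.$$

*Proof.* Let $\mu\in\mathcal U$. Then $M_j(0)=0$ by (3.1). Call $c\ge1$ a *record* for $j$ if $M_j(c)>M_j(c-1)$. The function $G_j$ is nonincreasing, and $\alpha_j^\mu$ rises by at most $1$ at each step. So at a record $c$:

- both $jp-c$ and $jp+c$ are parts of $\mu$;
- $G_j(c)=G_j(c-1)$;
- $V_j(c-1)=M_j(c-1)=M_j(c)-1$.

For every $j$ and every record $c$ for $j$, replace the two parts $jp\pm c$ by one part $jp$. Call the result $\pi$. Each replacement multiplies the weight by $q^{-j}$, which gives the weight formula.

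Put $r_j(c)=b_j(\mu)-M_j(c)$ and $r_0=0$. Then
$$\alpha_j^\pi(c)=\alpha_j^\mu(c)-M_j(c)+r_j(c),\qquad \gamma_j^\mu(c)=r_{j-1}(c)+\gamma_j^\pi(c)+r_j(c).\tag{3.2}$$
Hence
$$\alpha_j^\pi(c)+G_j(c)-m=r_j(c)+V_j(c)-M_j(c)\le r_j(c).\tag{3.3}$$
It follows that, for $c<h$,
$$r_j(c)\ge\max\{r_j(c+1),\ \alpha_j^\pi(c)+G_j(c+1)-m\}.$$
Equality holds: $r_j(c)$ equals the first entry if $c+1$ is not a record, and the second entry if it is. By descending induction, the quantities (2.2) for $\pi$ are therefore $\rho=r$, $\hat\gamma=\gamma^\mu$ and $\Gamma=G$.

Now (3.3) and the case $j=1$ of (3.1) give (2.3), hence (C1). Equations (3.2) at $c=0$, with (3.1), give (C2) and (C3). So $\pi\in B^\circ$. The records can be read off from $\rho$, so the map is injective.

For surjectivity, let $\pi\in B^\circ$ and suppose $\rho_j(c-1)>\rho_j(c)$. By (2.2) and (2.3),
$$\rho_j(c)+1\le\rho_j(c-1)=\alpha_j^\pi(c-1)+\Gamma_j(c)-m\le\alpha_j^\pi(c)+1+\Gamma_j(c)-m\le\rho_j(c)+1 .$$
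Equality holds throughout. Thus the jump equals $1$, neither of $jp\pm c$ is a part of $\pi$, and the second inequality of (2.3) is an equality at $(j,c)$.

For each such jump, replace one copy of $jp$ by the pair $jp\pm c$. There are enough copies by (C3). The result $\mu$ is $p$-strict, and it has $\gamma^\mu=\hat\gamma$ and $G=\Gamma$. With $M_j'(c)=\rho_j(0)-\rho_j(c)$ we get
$$V_j(c)=M_j'(c)+\alpha_j^\pi(c)+\Gamma_j(c)-m-\rho_j(c)\le M_j'(c),$$
with equality at every jump. Hence $M_j=M_j'$.

The first condition of (3.1) follows from $V_j(0)\le0$ and $t_0+\hat\gamma_1(c)\le m$. The second is (C2). So $\mu\in\mathcal U$, and its image is $\pi$. ∎

## 4. The sliding identity

Let $H=(H_1,H_2,\dots)$ be a sequence of subsets of $[1,h]$, almost all empty. For $0\le r\le h$, put $K_i(r)=[1,r]$ for even $i$ and $K_i(r)=[h-r+1,h]$ for odd $i$. Define
$$\sigma_i(r)=|H_i\cap K_i(r)|+|H_{i+1}\cap K_i(r)|-r,\qquad e_i=\sigma_i(h),\qquad \varphi_i=\max_r\sigma_i(r),$$
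$$D_1=\varphi_1,\qquad D_i=\max_{r+r'\le h}\big(\sigma_{i-1}(r)+\sigma_i(r')\big)\quad(i\ge2).$$
Clearly
$$\max(0,e_i)\le\varphi_i\le\min(|H_i|,|H_{i+1}|),\qquad 0\le D_i\le\varphi_{i-1}+\varphi_i\quad(i\ge2).\tag{4.1}$$

Take indeterminates $\xi,\zeta,z_1,\dots,z_h$, and put
$$x=\xi\zeta,\qquad \omega_{2j-1}=\xi q^{j-1},\qquad \omega_{2j}=\zeta q^{j-1},\qquad \operatorname{wt}(H)=\prod_i\prod_{c\in H_i}\omega_i\,z_c^{(-1)^{i-1}}.$$

Let $\mathbf m=(m_1,m_2,\dots)$ be any sequence of integers. We consider pairs $(H,t)$, where $t=(t_1,t_2,\dots)$ is a finitely supported sequence of nonnegative integers.

The set $\mathcal L(\mathbf m)$ is defined by $\varphi_1\le m_1$, $e_1+t_1\le m_1$ and, for $j\ge1$,
$$t_j+\varphi_{2j-1}\le m_{2j},\qquad t_j+\varphi_{2j+1}\le m_{2j+1},\qquad t_j+e_{2j+1}+t_{j+1}\le m_{2j+1}.$$
The set $\mathcal R(\mathbf m)$ is defined by $t_1\le m_1$ and, for $j\ge1$,
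$$t_j+\varphi_{2j}\le m_{2j},\qquad t_{j+1}+\varphi_{2j}\le m_{2j+1},\qquad t_j+e_{2j}+t_{j+1}\le m_{2j+1}.\tag{4.2}$$
Put
$$\begin{aligned}
b_j&=\max\{0,\ t_j+D_{2j}-m_{2j},\ t_j+D_{2j+1}-m_{2j+1}\},\\
b_j'&=\max\{0,\ t_j+D_{2j-1}-m_{2j-1},\ t_j+D_{2j}-m_{2j}\},
\end{aligned}$$
and
$$\begin{aligned}
L(\mathbf m)&=\sum_{\mathcal L(\mathbf m)}\operatorname{wt}(H)\prod_{j\ge1}(xq^{j-1})^{t_j}q^{-jb_j},\\
R(\mathbf m)&=\sum_{\mathcal R(\mathbf m)}\operatorname{wt}(H)\prod_{j\ge1}(xq^{j-1})^{t_j}q^{-(j-1)b_j'}.
\end{aligned}$$

By (4.1), we have $b_j\le\varphi_{2j}$ on $\mathcal L$ and $b_j'\le\varphi_{2j-1}$ on $\mathcal R$. So the data $(H_{2j},H_{2j+1},t_j,b_j)$ contribute a nonnegative exponent of $q$ to a term of $L$. This exponent is at least $j-1$ unless both sets are empty and $t_j=0$. The same holds for $(H_{2j-1},H_{2j},t_j,b_j')$ in $R$. Since $t_j\le m_{2j}$, both sums converge in $\mathbb Z[z_1^{\pm1},\dots,z_h^{\pm1},\xi,\zeta][[q]]$.

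**Theorem 4.1.** $L(\mathbf m)=R(\mathbf m)$.

The proof uses three standard facts about Knuth equivalence of words [5, Chapters 2–3].

- **(P1)** Knuth equivalence preserves the multiplicity of each letter, and is preserved by restriction to an interval of letters.
- **(P2)** The maximal total length of $l$ disjoint weakly increasing subwords is a Knuth invariant (Greene [8]). We use $l=1,2$.
- **(P3)** In the monoid ring of words modulo Knuth equivalence, the sum of all weakly increasing words of a given length commutes with the sum of all strictly decreasing words of a given length. This follows from the Pieri rules in the tableau ring.

*Proof of Theorem 4.1.* If some $m_i<0$, both sets are empty. Assume all $m_i\ge0$, and fix $n\ge1$. We use words in the letters $1,\dots,2n-1$, and write $|W|_i$ for the number of letters $i$ in $W$.

**Step 1: Knuth invariants.** For $1\le i<2n$ put $\Delta_i(W)=(-1)^i(|W|_i-|W|_{i+1})$. Let $P_i(W)$ be the maximum of $\Delta_i$ over the prefixes of $W$ if $i$ is even, and over the suffixes if $i$ is odd.

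Put $Q_1=P_1$. For $2\le i<2n$, let $i'$ be the even element and $i''$ the odd element of $\{i-1,i\}$, and put
$$Q_i(W)=\max_{W=XYZ}\big(\Delta_{i'}(X)+\Delta_{i''}(Z)\big).$$

Up to a letter count, $P_i(W)$ is the length of a longest weakly increasing subword in the letters $i,i+1$. For odd $i\ge3$,
$$Q_i(W)+|W|_i=\max_{W=XYZ}\big(|X|_{i-1}+|Y|_i+|Z|_{i+1}\big),$$
which is the length of a longest weakly increasing subword in the letters $i-1,i,i+1$. For even $i$,
$$|W|_i-Q_i(W)=\min_{W=XYZ}\big(|X|_{i+1}+|Y|_i+|Z|_{i-1}\big).\tag{4.3}$$
For a word in the letters $i-1,i,i+1$, the following are equivalent:

- it is a union of two weakly increasing subwords;
- it has no subword $(i+1,i,i-1)$;
- it factors as $XYZ$ with $|X|_{i+1}=|Y|_i=|Z|_{i-1}=0$.

So (4.3) is the number of letters $i-1,i,i+1$ left out of a largest union of two weakly increasing subwords in these letters. By (P1) and (P2), every $Q_i$ is a Knuth invariant.

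Considering where the cuts fall in a product gives
$$\begin{aligned}
Q_1(WW')&=\max\{Q_1(W)+\Delta_1(W'),\ Q_1(W')\},\\
Q_i(WW')&=\max\{Q_i(W)+\Delta_{i''}(W'),\ P_{i'}(W)+P_{i''}(W'),\ \Delta_{i'}(W)+Q_i(W')\}.
\end{aligned}\tag{4.4}$$

**Step 2: encoding $H$.** Suppose $H_i=\emptyset$ for $i\ge2n$. Let $C_c$ be the strictly decreasing word consisting of the even $i<2n$ with $c\in H_i$ and the odd $i<2n$ with $c\notin H_i$. This identifies such sequences $H$ with arbitrary $h$-tuples of strictly decreasing words. Put $C=C_1\cdots C_h$. We claim that
$$\Delta_i(C)=e_i,\qquad P_i(C)=\varphi_i,\qquad Q_i(C)=D_i\qquad(1\le i<2n).\tag{4.5}$$

We have $\Delta_i(C_c)=|H_i\cap\{c\}|+|H_{i+1}\cap\{c\}|-1$. So it suffices to show that optimal cuts can be placed between the words $C_c$. For $P_i$, and for $Q_i$ with $i$ odd, this holds because a weakly increasing subword uses at most one letter of each $C_c$.

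For even $i$, use (4.3). Restrict to the letters $i+1,i,i-1$ and insert blanks for missing letters, so that each $C_c$ has positions $1,2,3$. A factorization $XYZ$ assigns these positions to the factors $1,2,3$ by a weakly increasing map. The positions counted in (4.3) are exactly the nonblank fixed points of this map. Every weakly increasing self-map of $\{1,2,3\}$ has a fixed point $l$. Moving all of $C_c$ into factor $l$ gives another factorization and does not increase the count. This proves (4.5).

**Step 3: multiplying by an increasing word.** Let $S=1^{s_1}2^{s_2}\cdots(2n-1)^{s_{2n-1}}$. Put $t_j=s_{2j}$ for $1\le j<n$, and $t_j=0$ for $j\ge n$. Then
$$P_{2j-1}(S)=P_{2j}(S)=Q_{2j}(S)=t_j,\qquad Q_{2j+1}(S)=t_j+t_{j+1}.$$
From (4.4), (4.5) and $e_i\le\varphi_i$ we obtain, for $1\le j<n$,
$$\begin{aligned}
Q_1(SC)&=\max\{\varphi_1,\ e_1+t_1\},\\
Q_{2j}(SC)&=\max\{t_j+\varphi_{2j-1},\ t_j+D_{2j}-s_{2j+1}\},\\
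Q_{2j+1}(SC)&=\max\{t_j+\varphi_{2j+1},\ t_j+e_{2j+1}+t_{j+1},\ t_j+D_{2j+1}-s_{2j+1}\},
\end{aligned}$$
and
$$\begin{aligned}
Q_1(CS)&=\max\{t_1,\ t_1+D_1-s_1\},\\
Q_{2j}(CS)&=\max\{t_j+\varphi_{2j},\ t_j+D_{2j}-s_{2j-1}\},\\
Q_{2j+1}(CS)&=\max\{t_{j+1}+\varphi_{2j},\ t_j+e_{2j}+t_{j+1},\ t_{j+1}+D_{2j+1}-s_{2j+1}\}.
\end{aligned}$$

Call a word *admissible* if $Q_i\le m_i$ for all $i<2n$. For our truncated pairs $(H,t)$ we have $\varphi_{i-1}=D_i=0$ when $i\ge2n$, so the $m_i$ with $i\ge2n$ play no role. The formulas show that:

- $SC$ is admissible if and only if $(H,t)\in\mathcal L(\mathbf m)$ and $s_{2j+1}\ge b_j$ for $1\le j<n$, with $s_1\ge0$ arbitrary;
- $CS$ is admissible if and only if $(H,t)\in\mathcal R(\mathbf m)$ and $s_{2j-1}\ge b_j'$ for $1\le j\le n$.

**Step 4: commuting.** With a new variable $y$, give $(H,S)$ the weight
$$\operatorname{wt}(H)\prod_{i\text{ even}}(y\omega_i)^{s_i}\prod_{i\text{ odd}}(y/\omega_i)^{s_i}
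=y^{|S|}\prod_{c}z_c^{\,n-|C_c|}\prod_{i\text{ even}}\omega_i^{|W|_i}\prod_{i\text{ odd}}\omega_i^{h-|W|_i}.$$
Here $i<2n$, and $W$ is either $SC$ or $CS$. Once the lengths of $S,C_1,\dots,C_h$ are fixed, both the weight and admissibility depend only on the Knuth class of $W$. By (P3), the pairs with $SC$ admissible and the pairs with $CS$ admissible have the same total weight, as power series in $y$.

Sum over the $s_i$ with $i$ odd. By Step 3, both sides acquire the factor $\prod_{j=1}^n(1-y/\omega_{2j-1})^{-1}$. Cancelling it gives
$$\sum_{\mathcal L(\mathbf m)}\operatorname{wt}(H)\prod_j(y\omega_{2j})^{t_j}\Big(\frac y{\omega_{2j+1}}\Big)^{b_j}
=\sum_{\mathcal R(\mathbf m)}\operatorname{wt}(H)\prod_j(y\omega_{2j})^{t_j}\Big(\frac y{\omega_{2j-1}}\Big)^{b_j'},$$
where both sums run over truncated pairs. These sums are finite, so we may set $y=\xi$. Letting $n\to\infty$ finishes the proof. ∎

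## 5. Proofs of the identities

### 5.1. Proof of Theorem 2

We keep $v$ as an indeterminate. The case of even $\lambda$ follows by setting $v=0$. For a finitely supported $0$–$1$ sequence $\chi$, write $v^\chi=\prod_j(vq^{j-1})^{\chi_j}$. For $0\le s\le m$ define
$$\begin{aligned}
F_s(v)&=\sum_\chi v^\chi\,L(m-s-\chi_1,\ m-\chi_1,\ m-\chi_2,\ m-\chi_2,\dots),\\
F_s^*(v)&=\sum_\chi v^\chi\,L(m-s,\ m-\chi_1,\ m-\chi_1,\ m-\chi_2,\ m-\chi_2,\dots).
\end{aligned}$$

Put $u_c=\xi z_c$, so that $u_{p-c}=\zeta/z_c$. Encode a $p$-strict partition $\mu$ by $t_j=f_{jp}$ and
$$H_{2j-1}=\{c\in[1,h]:(j-1)p+c\in\mu\},\qquad H_{2j}=\{c\in[1,h]:jp-c\in\mu\}.$$
Put $\chi_j=f_{jp-p/2}$ if $\lambda$ is odd, and $\chi_j=0$ otherwise. Then
$$\alpha_j^\mu(c)=t_j+\sigma_{2j}(c),\qquad \gamma_j^\mu(c)=\chi_j+\sigma_{2j-1}(h-c).$$
So (3.1) says exactly that $(H,t)\in\mathcal L(\mathbf m)$ for the sequence $\mathbf m$ appearing in $F_{t_0}$, and $b_j(\mu)=b_j$. By Proposition 3.1,
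$$\sum_{\pi\in B^\circ}\operatorname{wt}(\pi)=F_{t_0}(v).\tag{5.1}$$

Let $E=\prod_{c=1}^h(1+\xi z_c)$. Let $T$ be the substitution
$$\xi\mapsto\zeta,\qquad\zeta\mapsto q\xi,\qquad z_c\mapsto z_{h+1-c}^{-1},$$
which fixes $v$ and $q$. Then $T\omega_i=\omega_{i+1}$ and $Tx=qx$.

**Lemma 5.1.** *With $t_1\ge0$ and $\chi_1\in\{0,1\}$ in the sums,*
$$F_s(v)=E\sum_{s+t_1+\chi_1\le m}x^{t_1}v^{\chi_1}\,TF^*_{t_1+\chi_1}(qv),\qquad F_s^*(v)=E\sum_{s+t_1\le m}x^{t_1}\,TF_{t_1}(v).$$

*Proof.* Define $R'(\mathbf m)$ like $R(\mathbf m)$, but with $m_{2j}$ in place of $m_{2j+1}$ in the last inequality of (4.2).

The set $H_1$ occurs in none of the conditions defining $R'$. Among the $b_j'$ it affects only $b_1'$, whose factor in the weight is $q^0=1$. So the sum over $H_1$ gives $E$. Now put
$$H_i^-=\{h+1-c:c\in H_{i+1}\},\qquad t_j^-=t_{j+1}.$$
The function $\sigma_i$ of $H^-$ is the function $\sigma_{i+1}$ of $H$. The conditions other than $t_1\le m_1$ say exactly that $(H^-,t^-)\in\mathcal L(m_2-t_1,m_3,m_4,\dots)$, and $b_{j+1}'$ becomes $b_j$. Thus
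$$R'(\mathbf m)=E\sum_{0\le t_1\le m_1}x^{t_1}\,TL(m_2-t_1,m_3,m_4,\dots).\tag{5.2}$$

By Theorem 4.1 we may replace $L$ by $R$ in $F_s$ and $F_s^*$. By (5.2), it remains to show that we may then replace $R$ by $R'$. For $F_s^*$ this is immediate, because $m_{2j}=m_{2j+1}$.

For $F_s$ we have $m_{2j}=m-\chi_j$ and $m_{2j+1}=m-\chi_{j+1}$. Fix $H$ and the numbers $n_j=t_j+\chi_j$. These determine all $b_j'$, and they decide all conditions except the last inequality of (4.2). Put $\theta_j=n_j+e_{2j}+n_{j+1}-m$. That inequality reads $\theta_j\le\chi_j$ for $R$, and $\theta_j\le\chi_{j+1}$ for $R'$. The weight depends on $\chi$ only through $(v/x)^{\sum\chi_j}$, and $\chi_j$ ranges over $0\le\chi_j\le\min(1,n_j)$.

If some $\theta_j\ge2$, both sums over $\chi$ are empty. Otherwise, the first two inequalities of (4.2) give $n_j+e_{2j}\le m$ and $n_{j+1}+e_{2j}\le m$. So $\theta_j=1$ forces $n_j\ge1$ and $n_{j+1}\ge1$. Both sums over $\chi$ therefore equal
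$$(v/x)^{N_1}(1+v/x)^{N_2-N_1},\qquad N_1=\#\{j:\theta_j=1\},\quad N_2=\#\{j:n_j\ge1\}.$$
This proves the lemma. ∎

Let $\kappa$ be a weakly increasing surjection of the positive integers onto themselves, with all fibres of size $1$ or $2$. Put
$$Z_\kappa=\sum_{t,\chi}v^\chi\prod_{i\ge1}(xq^{i-1})^{t_i}.$$
The sum is over finitely supported sequences satisfying, for every $i\ge1$, the *$i$-th constraint*
$$t_{i-1}+t_i+\chi_{\kappa(i)}\le m,$$
where $t_0=k-a$ is fixed.

Now iterate Lemma 5.1. We have $F_s=1$ at $\xi=\zeta=v=0$, and $T^2$ multiplies $\xi$ and $\zeta$ by $q$. Hence $T^{2n}F_s(q^nv)\equiv1\pmod{q^n}$, and the iteration converges to
$$F_{t_0}(v)=\Big(\prod_{n\ge0}T^nE\Big)Z_\kappa=\prod_{c=1}^h(-u_c;q)_\infty(-u_{p-c};q)_\infty\cdot Z_\kappa,\qquad \kappa(i)=\lceil i/2\rceil.\tag{5.3}$$
The last sum in (1.3) is $Z_{\mathrm{id}}$. So Theorem 2 follows from (5.1), (5.3) and the next lemma.

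**Lemma 5.2.** *For $\kappa(i)=\lceil i/2\rceil$ we have $Z_\kappa=Z_{\mathrm{id}}$.*

*Proof.* Describe a general $\kappa$ by its sequence of fibre sizes. We first show that replacing adjacent sizes $2,1$ by $1,2$ does not change $Z_\kappa$.

Suppose the fibres of $j$ and $j+1$ change from $\{i-1,i\},\{i+1\}$ to $\{i-1\},\{i,i+1\}$, where $i\ge2$. Only the $i$-th constraint changes.

- A configuration allowed only before the change has $t_{i-1}+t_i=m$ and $(\chi_j,\chi_{j+1})=(0,1)$. Constraint $i+1$ gives $t_i<m$, so $t_{i-1}\ge1$.
- A configuration allowed only after the change has $t_{i-1}+t_i=m$ and $(\chi_j,\chi_{j+1})=(1,0)$. Constraint $i-1$ gives $t_{i-1}<m$, so $t_i\ge1$.

The map
$$(t_{i-1},t_i;0,1)\mapsto(t_{i-1}-1,t_i+1;1,0)$$
preserves the weight and the left side of every other constraint. So it is a weight-preserving bijection between these two classes.

Modulo $q^N$, the series $Z_\kappa$ depends only on the first $N$ fibre sizes. Therefore
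$$Z_{2^\infty}\equiv Z_{2^N1^\infty}=Z_{1^N2^N1^\infty}\equiv Z_{1^\infty}\pmod{q^N}$$
for every $N$. ∎

### 5.2. Proof of Theorem 1(a)

Set $x=q$ and $v=\delta q^{1/2}$. We apply Gordon's theorem [7] if $\delta=0$, and the Andrews–Göllnitz–Gordon theorem [1] if $\delta=1$, with parameters $k-h$ and $a-h$. They state that
$$Z_{\mathrm{id}}=\frac{(-v;q)_\infty\,(q^{b};q^N)_\infty(q^{N-b};q^N)_\infty(q^N;q^N)_\infty}{(q;q)_\infty},\qquad N=2k-\lambda+1,\quad b=a-\frac\lambda2 .\tag{5.4}$$
When $m=0$, both sides equal $1$.

Now put $u_r=Q^r$ and $q=Q^p$, so that $\operatorname{wt}(\pi)=Q^{|\pi|}$. The product in (1.3) generates partitions into distinct parts not divisible by $p/(1+\delta)$. The expression (5.4) generates partitions into those multiples of $p/(1+\delta)$ that are allowed in $A_{\lambda,k,a}$. For odd $\lambda$ this uses
$$\frac{(-q^{1/2};q)_\infty}{(q;q)_\infty}=\frac{(q;q^2)_\infty}{(q^{1/2};q^{1/2})_\infty}.$$
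So the right side of (1.3) is the generating function of $A_{\lambda,k,a}$. ∎

**Remark.** Let $0<r_1<\dots<r_\lambda<\eta$ be integers with $r_i+r_{p-i}=\eta$. Substituting $u_i=Q^{r_i}$ and $x=q=Q^\eta$ in (1.3) and (5.4) gives an identity for partitions into parts $\equiv0,r_1,\dots,r_\lambda\pmod\eta$. For $a\ge\lambda$ it is the case of Bressoud's conjecture proved by Kim [10]. Theorem 2 extends it to all $\lambda/2<a\le k$.

### 5.3. Proof of Corollary 3

Take $\lambda=2h$ and $k=a=h+1$, so that $m=0$. Then $\mathcal U$ consists of the partitions into distinct non-multiples of $p$ with all $\gamma_j^\mu(c)\le0$. By [14, Definition 2.1 and Proposition 2.8], these are the partitions without multiples of $p$ whose restriction to each $J_j(0)$ lies in $S_p$. Here $G_j=0$, so $b_j(\mu)=\max_c\alpha_j^\mu(c)$.

Tsuchioka and Watanabe prove by elementary means [14, Theorem 2.15 and Corollary 2.20] that the following procedure is a bijection $\mathcal U\to S_p$. For each $j\ge1$:

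1. Let $c_j$ be the least $c$ with $\alpha_j^\mu(c)=b_j(\mu)$.
2. For $1\le c\le c_j$, delete the pair $jp\pm c$ if both parts are present, and insert it if both are absent.
3. Insert $b_j(\mu)$ copies of $jp$.

The net number of pairs deleted around $jp$ is $\alpha_j^\mu(c_j)=b_j(\mu)$. So this bijection multiplies the weight by $q^{-\sum_j jb_j(\mu)}$. Together with Proposition 3.1, it gives a weight-preserving bijection $B^\circ_{2h,h+1,h+1}\to S_p$. Since $m=0$, the last sum in (1.3) equals $1$, and the corollary follows. ∎
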